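\documentclass[11pt, oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{main}}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{The cubic graphs of an arbitrary knotted surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier, Thompson and Zupan showed that an unknotted surface in $S^4$ has a bridge trisection with any prescribed Tait-colored cubic graph as its 1-skeleton, provided the graph induces a surface of the right topological type. We solve the same problem for every connected knotted surface $\K$, up to finitely many graphs. A sufficiently large graph of the right topological type occurs if and only if its two smallest patch numbers are the numbers of minima and maxima in some Morse position of $\K$. The proof shows that the knot type of a bridge trisected surface can be changed at will, subject to this Morse condition, by rerouting one chosen strand. For ribbon 2-knots of fusion number one with noncyclic group, we decide all graphs but two.
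\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{Tait-colored cubic graph} is a connected trivalent graph $\Gamma$ whose edges are colored red, blue and green so that all three colors appear at each vertex. Filling every two-colored cycle with a disk produces a closed surface $S(\Gamma)$, the \emph{induced surface}. The numbers $p_1,p_2,p_3$ of green-red, red-blue and blue-green cycles are the \emph{patch numbers} of $\Gamma$.

Such graphs arise from knotted surfaces. A \emph{bridge trisection}~\cite{MZ1} of a closed connected surface $\K\subset S^4$ cuts the pair $(S^4,\K)$ into three 4-balls containing trivial disk systems, $(X_i,\D_i)$ for $i=1,2,3$. These meet pairwise in trivial tangles $(B_{ij},\tau_{ij})$, and the three balls $B_{ij}$ have a common boundary sphere $\Sigma$. If $\tau_{12}$, $\tau_{23}$ and $\tau_{31}$ are colored red, blue and green, their union is a Tait-colored cubic graph, called the \emph{1-skeleton}. We say that $\K$ \emph{realizes} $\Gamma$ if some bridge trisection of $\K$ has 1-skeleton isomorphic to $\Gamma$ as a colored graph.

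Meier, Thompson and Zupan~\cite[Theorem 1.1]{MTZ} proved that an unknotted surface, of any normal Euler number, realizes every graph whose induced surface is homeomorphic to it. Aranda and Engelhardt~\cite{AE} found an analogue for $n$-valent graphs and bridge multisections, again for unknotted surfaces. For a knotted surface there is a further obstruction. Let $\M(\K)$ be the set of pairs $(m,n)$ such that, after an isotopy, the standard height function of $S^4$ restricts to a Morse function on $\K$ with $m$ minima and $n$ maxima. Any two of the three patch numbers of a graph realized by $\K$ form a pair in $\M(\K)$~\cite{MZ1}. Our main result is that, with finitely many exceptions, nothing else stands in the way.

\begin{theorem}\label{main}
Let $\K\subset S^4$ be a closed connected surface. There is an integer $N=N(\K)$ such that a Tait-colored cubic graph $\Gamma$ with at least $N$ vertices is realized by $\K$ if and only if
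\begin{enumerate}
\item $S(\Gamma)$ is homeomorphic to $\K$, and
\item the two smallest patch numbers of $\Gamma$ form a pair in $\M(\K)$.
\end{enumerate}
\end{theorem}

Here $\K$ need not be orientable, and patch numbers are counted with multiplicity. In particular, if $\K$ has one bridge trisection with patch numbers $c_1,c_2,c_3$, then it realizes all but finitely many of the graphs with $S(\Gamma)\cong\K$ and $p_i\geq c_i$ for each $i$. For unknotted surfaces, condition (2) is vacuous.

The construction in~\cite{MTZ} builds a surface from the unknotted sphere by operations that keep it unknotted. We use its output as a template, and put all of the knotting into a single edge. By a \emph{weak bridge trisection} we mean a decomposition as above in which the green tangle is an arbitrary collection of arcs, not necessarily trivial.

\begin{theorem}\label{reroute}
Let $\T$ be a bridge trisection of a connected surface $\K'$, with patch numbers $p_1,p_2,p_3$, and let $e$ be any arc of $\tau_{31}$. Suppose that $\K\subset S^4$ is homeomorphic to $\K'$ and that $(p_1,p_3)\in\M(\K)$. Then $e$ can be replaced by another arc in $B_{31}$ with the same endpoints, all other arcs staying fixed, so that the three tangles determine a weak bridge trisection of $\K$.
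\end{theorem}

To prove this, we cut a small gap in a banded unlink diagram, and show that band slides and band swims then bring the diagram to a normal form that does not depend on the knot type. Perturbing along the rerouted arc restores a true bridge trisection, and a pigeonhole argument gives Theorem~\ref{main}.

Theorem~\ref{main} says exactly how much the large 1-skeleta of a surface know about it.

\begin{corollary}\label{same}
Two homeomorphic surfaces $\K,\K'\subset S^4$ realize the same graphs, up to finitely many, if and only if $\M(\K)=\M(\K')$.
\end{corollary}

For many knots the criterion is explicit. The next statement applies, for example, to two-bridge knots and to torus knots~\cite{RZ}.

\begin{corollary}\label{spun}
Let $\K$ be the spin of a classical knot whose bridge number and meridional rank both equal $r$. Among the graphs inducing the sphere, $\K$ realizes none with $\min p_i<r$, and all but finitely many with $\min p_i\geq r$.
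\end{corollary}

The ideal form of Theorem~\ref{main} would have no exceptions. We have neither proved nor disproved that statement, and our proof does not bound $N$ in terms of the bridge number. We do have two results in this direction. First, all restrictions beyond the topological type disappear if the ambient trisection may have arbitrary genus. This follows quickly from known operations, and it holds in any 4-manifold.

\begin{proposition}\label{general}
Let $\K$ be a closed connected surface in a closed, connected, oriented 4-manifold $X$. Every Tait-colored cubic graph $\Gamma$ with $S(\Gamma)\cong\K$ is the 1-skeleton of a generalized bridge trisection of $(X,\K)$, in the sense of~\cite{MZ2}.
\end{proposition}

Second, for an infinite family containing the spun two-bridge knots, we reduce the possible exceptions to two graphs with eight vertices. One is the cube, colored by coordinate direction. The other, $\Omega$, is obtained from the theta graph by inserting in each of its three edges a pair of parallel edges of the other two colors.

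\begin{theorem}\label{fusion}
Let $\K$ be a ribbon 2-knot of fusion number one with noncyclic group, and let $\Gamma$ be a Tait-colored cubic graph other than the cube and $\Omega$. Then $\K$ realizes $\Gamma$ if and only if $S(\Gamma)$ is a sphere and all patch numbers of $\Gamma$ are at least two.
\end{theorem}

\begin{question}
Does Theorem~\ref{main} always hold with $N=0$? In particular, does the spun trefoil realize $\Omega$?
\end{question}

Section~\ref{prelim} collects the facts we need about bridge trisections, banded unlinks and cubic graphs. Section~\ref{ops} develops the operations on diagrams with a gap. Section~\ref{mainproof} contains the proofs of Theorems~\ref{main} and~\ref{reroute}, the corollaries and Proposition~\ref{general}, and Section~\ref{examp} treats the examples of Theorem~\ref{fusion}.

\section{Preliminaries}\label{prelim}

We work in the smooth category. Surfaces are closed and connected, and graphs may have parallel edges.

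\subsection{Bridge trisections}

An unlink in $S^3$ bounds a unique trivial disk system in $B^4$, up to isotopy rel boundary. Hence a weak bridge trisection is determined by its three tangles, and the only compatibility required of them is that each pair forms an unlink. When two trivial tangles form an unlink, they can be pushed into $\Sigma$ so that their images, called \emph{shadows}, bound disjoint embedded polygons. For these facts, see~\cite[Section 2]{MZ1}.

A rotation of $S^4$ permutes the sectors $X_i$ cyclically. The set of graphs realized by $\K$ is therefore invariant under cyclic permutation of the colors.

\subsection{Banded unlinks}

Let $L\subset S^3$ be a compact 1-manifold. A \emph{band} for $L$ is an embedded square that meets $L$ in two opposite sides, its \emph{feet}, which lie in the interior of $L$. For a set $v$ of disjoint bands, $L[v]$ denotes the 1-manifold obtained by replacing the feet of each band with its other two sides. If $L$ and $L[v]$ are unlinks, then $(L,v)$ is a \emph{banded unlink}. It presents the surface obtained by capping off both ends of the saddle cobordism from $L$ to $L[v]$ with trivial disks. This surface has Euler characteristic $|L|+|L[v]|-|v|$.

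By~\cite{KSS}, we have $(m,n)\in\M(\K)$ exactly when $\K$ is presented by a banded unlink with $|L|=m$ and $|L[v]|=n$. The set $\M(\K)$ is symmetric, since a rotation turns $S^4$ upside down. It is also closed under increasing either coordinate, since we may create canceling critical points.

\begin{lemma}\label{bands}
Let $\tau_{12}$ and $\tau_{23}$ be trivial tangles whose union is an unlink. There is a set $v$ of bands for $\tau_{12}$ in $B_{12}$ with the following properties.
\begin{enumerate}
\item Let $\tau\subset B_{31}$ be any tangle of arcs with the same endpoints. Then $(\tau_{12}\cup\tau,v)$ is a banded unlink if and only if $(\tau_{12},\tau_{23},\tau)$ determines a weak bridge trisection, and in that case the two describe the same surface.
\item An arc in $\partial X_1$ that misses $\tau_{12}\cup v$ and has its ends outside $B_{12}$ can be pushed out of $B_{12}$ in the complement of $\tau_{12}\cup v$.
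\end{enumerate}
\end{lemma}

\begin{proof}
We use the construction of~\cite[Lemma 3.3]{MZ1}. Choose red and blue shadows bounding disjoint polygons. In each polygon, push all but one of the blue edges slightly into $B_{12}$ and thicken them to bands, using the surface framing. View $X_2$ as $B_{12}\times[-1,1]$ with its vertical boundary collapsed to $\Sigma$. The saddle cobordism defined by $v$ is then the trivial disk system bounded by $\tau_{12}\cup\tau_{23}$. The third tangle plays no part in this construction, so (1) follows.

The components of $\tau_{12}\cup v$ are thickened trees, parallel into disjoint disks of $\Sigma$. Their exterior in $B_{12}$ is thus a collar of the punctured sphere $\Sigma$ with some 2-handles attached. An arc can be made to miss the cocores of these handles, and can then be pushed out through the collar. This proves (2).
\end{proof}

\subsection{Cubic graphs}

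If $\Gamma$ has $b$ edges of each color, then it has $2b$ vertices and
\begin{equation}\label{euler}
\chi(S(\Gamma))=p_1+p_2+p_3-b.
\end{equation}

Suppose that the ends of an edge lie on different cycles of the other two colors. Following~\cite{MTZ}, \emph{p-compression} along this edge deletes it and its ends, and splices the loose edges of like color. This merges the two cycles. It changes neither the other two patch numbers nor the topological type of $S(\Gamma)$. Since $\Gamma$ is connected, any patch number greater than one can be lowered by a p-compression. Every p-compression of a 1-skeleton is undone by an elementary perturbation of the bridge trisection, which gives the next lemma; see~\cite[Section 3 and the proof of Theorem 1.1]{MTZ}.

\begin{lemma}[\cite{MTZ}]\label{perturb}
If $\K$ realizes a p-compression of $\Gamma$, then $\K$ realizes $\Gamma$.
\end{lemma}

We reserve the word \emph{bigon} for a red-blue cycle of length two. To \emph{insert a bigon} in a green edge is to cut the edge and join the two new ends by a red edge and a blue edge. Removing the bigon again is a p-compression. We write $\Gamma(e,k)$ for the result of inserting $k$ bigons in the green edge $e$.

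\begin{lemma}\label{bigons}
Let $\Gamma$ be the 1-skeleton of a weak bridge trisection of $\K$. Suppose that a radial function on $B_{31}$, increasing toward $\Sigma$, is Morse on the green tangle and has $k_e$ interior local maxima on each arc $e$. Then $\K$ realizes the graph obtained from $\Gamma$ by inserting $k_e$ bigons in each green edge $e$.
\end{lemma}

\begin{proof}
Without changing the numbers $k_e$, isotope the green tangle so that a level sphere $\Sigma'$ lies above its minima and below its maxima. Let $W$ be the shell between $\Sigma'$ and $\Sigma$. In a suitable product structure on $W$, the tangle meets $W$ in vertical arcs, together with one small boundary-parallel arc near $\Sigma'$ for each maximum.

Take a bicollar $B_{31}\times[-1,1]\subset X_1\cup X_3$ in which $\K$ is a product, and transfer $W\times[-1,1]$ to $X_2$. The pairs $(X_1,\D_1)$ and $(X_3,\D_3)$ lose only part of a collar. The red tangle, the blue tangle and $(X_2,\D_2)$ each change by boundary sum with one standard ball pair for each maximum, so they remain trivial. The new green tangle has no maxima, so it is trivial too. Each maximum contributes a red arc and a blue arc with the same endpoints, that is, a bigon.
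\end{proof}

\section{Operations on banded diagrams}\label{ops}

A \emph{closed diagram} is a banded unlink $(L,v)$ with $L\cup v$ connected. An \emph{open diagram} is a pair $(L,v)$, again with $L\cup v$ connected, such that each of $L$ and $L[v]$ consists of one arc and a possibly empty unlink. We label the two ends of the arc \emph{initial} and \emph{terminal}. Deleting from a closed diagram the interior of a subarc of $L$ that misses the bands produces an open diagram.

Each band has two \emph{bottom} sides, in $L$, and two \emph{top} sides, in $L[v]$. What remains of $L$ after the bottom sides are removed consists of \emph{strings}. Exchanging top and bottom turns a diagram \emph{upside down}.

\subsection{Level moves}

For $w\subset v$, we call $L[w]$ a \emph{level} of the diagram. Every square in $v$ is a band for $L[w]$. We call those in $w$ the \emph{past} bands at this level, and the others the \emph{future} bands. The level and these two families determine the diagram.

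A \emph{level move} consists of choosing a level and isotoping one of the two families through systems of disjoint bands for that level. The other family stays fixed and is ignored during the isotopy, but the two must be disjoint again at the end. This preserves the isotopy types of $L$ and $L[v]$. Level moves are a repackaging of the familiar band slides and band swims~\cite{Yo,Sw,KK,HKM}. We write $D\sim D'$, and call the diagrams \emph{equivalent}, if they are related by ambient isotopies and level moves.

\begin{lemma}\label{lift}
\begin{enumerate}
\item Equivalent closed diagrams present isotopic surfaces.
\item Let $D^\circ$ be an open diagram obtained by deleting an arc $e$ from a closed diagram $D$. If $D^\circ\sim E$, then there is an arc $e'$ joining the ends of $E$ such that $E\cup e'$ is a closed diagram equivalent to $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Build the surface with the past saddles at time $-1$, the future saddles at time $1$, and a product on $L[w]$ in between. An isotopy of the future bands extends to an ambient isotopy of $S^3$ preserving $L[w]$. Apply it at all times after $1/2$, and taper it off between times $1/2$ and $0$. The past bands are treated in the same way.

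(2) An ambient isotopy carries $e$ along, so it suffices to consider one level move. Make the bands thin and the isotopy generic. Then the move is a sequence of ambient isotopies and local changes of two kinds: a future band passes through a past band, or a future foot passes a past foot. Each local change can be performed in an arbitrarily thin neighborhood of an arc. In the first case this arc joins the cores of the two bands, and in the second it is the part of the level between the two feet. By general position, the current copy of $e$ misses this arc. The local change is then also a level move of the closed diagram.
\end{proof}

\subsection{Summation and splitting}

Given open diagrams $D_1$ and $D_2$, remove small balls about the terminal end of $D_1$ and the initial end of $D_2$, and glue the two remaining balls so that the strings match. The result is the \emph{sum} $D_1\cs D_2$. It can be pictured as a tiny copy of either summand attached to an end of the other. Summation is associative. It respects equivalence, because the bands stay away from the ends during a level move. We write $kD$ for the sum of $k$ copies of $D$, where $0D$ is an arc with no bands.

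The next lemma, a relative of the light bulb trick, is the main use of the gap.

\begin{lemma}\label{split}
Let $D=(L,v)$ be an open diagram and let $w\subset v$. Suppose that a ball $Q$ contains in its interior the bands of $w$ and the arc component of $L[w]$, and misses the closed components of $L[w]$. Put
\[ D'=(L\cap Q,w),\qquad D''=(L[w],v\setminus w).\]
Then $D'$ and $D''$ are open diagrams, and $D\sim D'\cs D''\sim D''\cs D'$. In particular, this holds whenever $L[w]$ is a single arc.
\end{lemma}

\begin{proof}
Let $I$ be the arc of $L[w]$. The bands of $w$ are attached only to $I$, so the closed components of $L[w]$ are components of $L$. It follows that $D'$ and $D''$ are open diagrams.

Identify the interior of $Q$ with $\mathbb R^3$ so that $I$ is a straight segment. By general position, we may assume that the past bands miss the rest of the line containing $I$. Homotheties centered at either end of $I$ now shrink the past bands, through bands for $L[w]$, into a small ball about that end which misses the future bands. This is a level move. Its result is $D'\cs D''$ or $D''\cs D'$, according to the end chosen.
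\end{proof}

\subsection{Diagrams with one or two bands}

Suppose that every band of an open diagram meets one of the two end strings. Deleting these two strings and collapsing each band to a point gives a spatial graph with vertices of valence at most three, which we call the \emph{core graph}.

Such a diagram is determined up to isotopy by its core graph, with edges labeled and oriented, together with the abstract pattern in which the strings are attached to the corners of the bands. To see this, take a ball neighborhood of each band and retract the end strings into these balls. Inside each ball the diagram is a standard flat picture, which meets the boundary in at most three points. An orientation-preserving diffeomorphism of a sphere fixing at most three marked points is isotopic to the identity rel those points. Hence an identification of two such diagrams outside the balls extends over the balls. Conversely, every embedding of the core graph can be thickened according to the given pattern.

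Consider first the open diagrams with one band. Apart from the end strings there is a single string, which joins two corners of the band. If these are the ends of a bottom side, then $L$ contains a circle and the core graph is unknotted. There is one such diagram, the \emph{cup} $C^-$. Turning it upside down gives the \emph{cap} $C^+$. Otherwise the string joins opposite corners, both levels are arcs, and the core graph is an arbitrary knot $J$, which we orient along $L$. Call this diagram $M(J)$, and write $M$ when $J$ is the unknot.

Next consider two bands $u$ and $u'$ joined by three strings $s_1,s_2,s_3$, so that the core graph is a theta curve. Label the corners of $u$ by $o,x,y,z$ so that the initial string is attached at $o$, the bottom sides are $ox$ and $yz$, and the top sides are $oy$ and $xz$. Label the corners of $u'$ by $o',x',y',z'$ in the same way, with the terminal string at $o'$. We need three patterns. The table lists the corners joined by each string, and then the circle in each level. A dash means that the level is a single arc.
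\[
\begin{array}{c|ccc|cccc}
\text{pattern} & s_1&s_2&s_3& L& L[u]&L[u']&L[u,u']\\ \hline
\mathrm A & xx'&yz'&zy'& s_2\cup s_3&-&-&-\\
\mathrm B & xy'&yz'&zx'& -&-&s_2\cup s_3&-\\
\mathrm T & xy'&yx'&zz'& -&s_1\cup s_3&s_2\cup s_3&-
\end{array}
\]
Let $T$ denote the diagram of pattern $\mathrm T$ with planar core graph.

\begin{lemma}\label{cross}
In a diagram of pattern $\mathrm B$ or $\mathrm T$, suppose that $L[u]$ or $L[u']$ contains the circle $s_j\cup s_k$, and let $s_i$ be the third edge of the core graph. Then changing a crossing of $s_i$ with itself gives an equivalent diagram. If $s_j\cup s_k$ is unknotted, the diagram is equivalent to the one with the same pattern and planar core graph.
\end{lemma}

\begin{proof}
At the given level, one band is past and the other is future, and each joins the circle to the arc. Isotope the diagram so that the arc is tiny and the bands are long and thin. The edge $s_i$ of the core graph is now represented by the two bands placed end to end, and their junction can be put at any interior point of that edge. Put it between the two passages through the crossing. The crossing change then passes the future band through the past band, so it is a level move.

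Suppose that the circle is unknotted. The group of its complement is generated by a meridian, and a meridian can be absorbed by rotating an end of $s_i$ about the circle. So $s_i$ is homotopic to a chord of a spanning disk, through arcs whose interiors miss the circle. A generic such homotopy consists of isotopies and crossing changes of $s_i$ with itself.
\end{proof}

We also use Kinoshita's theorem that any three knot types occur as the three cycles of some theta curve~\cite{Ki}. It implies that, for any oriented knots $J_1$ and $J_2$, there is a theta curve such that
\begin{equation}\label{kinoshita}
s_1\cup s_2=J_1,\qquad s_1\cup s_3=J_2,\qquad s_2\cup s_3\ \text{is unknotted},
\end{equation}
where the directions of the first two cycles are prescribed in advance. Indeed, when one of $J_1,J_2$ is trivial, we can correct the orientation of the other by exchanging the names of the two vertices. The general case is the vertex sum of two such curves.

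\begin{proposition}\label{relations}
Let $J$, $J_1$ and $J_2$ be oriented knots.
\begin{enumerate}
\item $C^-\cs M(J)\sim C^-\cs M$ and $M(J)\cs C^+\sim M\cs C^+$.
\item $M(J_1)\cs M(J_2)\sim 2M$.
\item Every diagram of pattern $\mathrm T$ is equivalent to $T$.
\item $M(J)\cs T\sim 3M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a diagram of pattern $\mathrm A$ whose core graph satisfies~\eqref{kinoshita}, with $J_1=J$ and $J_2$ trivial. Splitting it at $L[u']$ by Lemma~\ref{split} gives $C^-\cs M(s_1\cup s_2)$, while splitting it at $L[u]$ gives $C^-\cs M(s_1\cup s_3)$. This is the first equivalence. For the second, turn the first upside down and use Lemma~\ref{split} to reorder the summands.

(2) A diagram of pattern $\mathrm B$ splits at $L[u]$ as $M(s_1\cup s_2)\cs M(s_1\cup s_3)$. Choose the core graph as in~\eqref{kinoshita}. By Lemma~\ref{cross}, this diagram is equivalent to the planar one, which splits as $2M$.

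(3) Draw the core graph with no crossings on $s_3$. By Lemma~\ref{cross} at the level $L[u']$, we may change crossings of $s_1$ with itself until $s_1\cup s_3$ is unknotted. Then apply Lemma~\ref{cross} at the level $L[u]$.

(4) Let $t$ be the band of $M(J)$, and let $u,u'$ be the bands of $T$. Orient the arc $L[t]$. The bands $u$ and $u'$ are compatible with this orientation, and $t$ is not. By a level move at $L[t]$, arrange that exactly one foot of $t$ lies between the feet of $u$.

Now $t$ joins the two components of $L[t,u]$, so $L[u]$ is an arc. The arc $L[t,u,u']$ inherits an orientation from $L[t]$, with which $t$ is still incompatible, so $L[u,u']$ is an arc too. Splitting at $L[u]$ and then at $L[u,u']$ expresses the diagram as a sum of three diagrams of the form $M(J')$. Two applications of (2) finish the proof.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

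We begin with the normal form for open diagrams.

\begin{proposition}\label{normal}
Let $D=(L,v)$ be an open diagram in which $L$ has $m$ circles and $L[v]$ has $n$ circles. Unless $D=M(J)$ for a nontrivial knot $J$, we have
\[ D\sim mC^-\cs E\cs nC^+,\]
where $E=gT$ for some $g\geq0$ or $E=kM$ for some $k\geq1$.
\end{proposition}

\begin{proof}
Suppose that $m>0$. By connectedness, some band $u$ joins the arc $I$ of $L$ to a circle $A$ of $L$. The complex $I\cup u\cup A$ collapses to $A$, so it can be isotoped into a thin neighborhood of $A$ in the complement of the other circles. The circles form an unlink, so some ball contains this complex and misses the other circles. Lemma~\ref{split}, with $w=\{u\}$, splits off a cup and lowers $m$ by one. Repeating this step, and then its upside-down version, gives $D\sim mC^-\cs E\cs nC^+$, where the top and bottom levels of $E$ are arcs.

Write $E=(I,w)$, and suppose that $w$ is nonempty. If $I[u]$ is an arc for some $u\in w$, we split off a summand $M(J)$. Otherwise choose any $u\in w$. Since $I[w]$ is connected, some other band $u'$ joins the two components of $I[u]$. Then $I[u,u']$ is an arc, and we split off $(I,\{u,u'\})$. In this summand the feet of $u$ and $u'$ alternate along $I$, and both $I[u]$ and $I[u']$ contain circles. These conditions force pattern $\mathrm T$, so the summand is equivalent to $T$ by Proposition~\ref{relations}(3).

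By induction, $E$ is equivalent to a sum of copies of $T$ and diagrams $M(J)$. These summands commute, by Lemma~\ref{split}. If no $M(J)$ occurs, we are done. Otherwise Proposition~\ref{relations}(4) removes all copies of $T$. If two or more summands remain, part (2) converts all of them to $M$. If just one remains and $m+n>0$, part (1) does so. In the remaining case $D$ has one band, so $D=M(J)$, and $J$ is trivial by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reroute}]
Let $D'=(\tau_{12}\cup\tau_{31},v)$ be the closed diagram for $\K'$ given by Lemma~\ref{bands}. Delete a subarc of the interior of $e$ to obtain an open diagram $(D')^\circ$. Since $(p_1,p_3)\in\M(\K)$, there is a closed diagram $D$ for $\K$ whose bottom and top levels have $p_1$ and $p_3$ components. Delete any small arc missing the bands to obtain $D^\circ$.

Neither open diagram is the exception in Proposition~\ref{normal}. Indeed, Bleiler and Scharlemann~\cite{BS} proved that a band which converts the unknot into the unknot is the trivial half-twisted band, and cutting open that diagram gives $M$.

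Both open diagrams therefore have normal forms, with $p_1-1$ cups and $p_3-1$ caps. By Lemma~\ref{lift}, each normal form closes up to a diagram of the original surface. That surface is orientable if the middle part is $gT$ and nonorientable if it is $kM$. Moreover, $g$ or $k$ is determined by the total number of bands, which is $p_1+p_3-\chi(\K)$ in both cases. So the two normal forms coincide, and $D^\circ\sim(D')^\circ$.

By Lemma~\ref{lift}, there is an arc $e'$ such that $(D')^\circ\cup e'$ is a closed diagram for $\K$. By Lemma~\ref{bands}(2), we may push $e'$ into $B_{31}$ without moving $(D')^\circ$. The green tangle has now changed only in the arc $e$, and Lemma~\ref{bands}(1) shows that the new triple determines a weak bridge trisection of $\K$.
\end{proof}

\begin{lemma}\label{chain}
Suppose that $S(\Gamma)\cong\K$ and $(p_1,p_3)\in\M(\K)$, and let $e$ be a green edge of $\Gamma$. Then $\K$ realizes $\Gamma(e,k)$ for all sufficiently large $k$.
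\end{lemma}

\begin{proof}
By~\cite[Theorem 1.1]{MTZ}, $\Gamma$ is the 1-skeleton of a bridge trisection of an unknotted surface. Rerouting $e$ by Theorem~\ref{reroute} gives a weak bridge trisection of $\K$ with the same 1-skeleton. The other green arcs have not moved, so they form a trivial tangle. Choose a radial function on $B_{31}$ with no interior maxima on these arcs, and put the rerouted arc in general position. Lemma~\ref{bigons} shows that $\K$ realizes $\Gamma(e,k)$ for some $k$, and Lemma~\ref{perturb} gives all larger $k$.
\end{proof}

It remains to see that every large graph satisfying our two conditions compresses to one of these.

\begin{mainagain}
Let $\K\subset S^4$ be a closed connected surface. There is an integer $N=N(\K)$ such that a Tait-colored cubic graph $\Gamma$ with at least $N$ vertices is realized by $\K$ if and only if
\begin{enumerate}
\item $S(\Gamma)$ is homeomorphic to $\K$, and
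\item the two smallest patch numbers of $\Gamma$ form a pair in $\M(\K)$.
\end{enumerate}
\end{mainagain}

\begin{proof}
Suppose that $\K$ realizes $\Gamma$. Then (1) is clear, and Lemma~\ref{bands} gives $(p_1,p_3)\in\M(\K)$. Cyclic recoloring and the symmetry of $\M(\K)$ give the same for any two patch numbers, so (2) holds.

For the converse, first fix $(m,n)\in\M(\K)$, and let $s=m+n-\chi(\K)\geq0$ be the corresponding number of saddles. Let $\mathcal G$ be the set of graphs that induce a surface homeomorphic to $\K$, have $p_1=m$ and $p_3=n$, and have at most $2s+1$ green edges. This set is finite. By Lemma~\ref{chain}, there is a $k$ such that $\K$ realizes $\Gamma_0(e,k)$ for every $\Gamma_0\in\mathcal G$ and every green edge $e$ of $\Gamma_0$. We claim that $\K$ realizes every graph $\Gamma$ with
\begin{equation}\label{range}
S(\Gamma)\cong\K,\qquad p_1\geq m,\qquad p_3\geq n,\qquad p_2\geq s+1+(2s+1)k.
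\end{equation}

By Lemma~\ref{perturb}, we may perform p-compressions and assume that $p_1=m$ and $p_3=n$, with $p_2$ unchanged. Let the red-blue cycles have lengths $2\ell_1,\dots,2\ell_{p_2}$. By~\eqref{euler},
\[ \sum_j(\ell_j-1)=b-p_2=s.\]
Thus at most $s$ of these cycles are not bigons, and the $\ell_j$ of those cycles sum to at most $2s$. Remove bigons until none remain or the graph is the theta graph. The result $\Gamma_0$ lies in $\mathcal G$ and has at most $s+1$ red-blue cycles. So $\Gamma$ is obtained by inserting at least $(2s+1)k$ bigons in the green edges of $\Gamma_0$, and some edge $e$ receives at least $k$ of them. Hence $\Gamma$ reduces to $\Gamma_0(e,k)$ by p-compressions, and the claim follows from Lemma~\ref{perturb}.

Like any subset of $\mathbb N^2$, the set $\M(\K)$ has finitely many minimal elements in the product order. Let $P$ be the largest of the bounds on $p_2$ in~\eqref{range} as $(m,n)$ ranges over these elements, and put $N=2(3P-\chi(\K))$. Let $\Gamma$ satisfy (1) and (2) and have at least $N$ vertices. After a cyclic recoloring, $p_2$ is its largest patch number. Then $p_2\geq P$ by~\eqref{euler}, and $(p_1,p_3)$ dominates a minimal element of $\M(\K)$ by (2). The claim shows that $\K$ realizes $\Gamma$.
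\end{proof}

\begin{proof}[Proof of Corollary~\ref{same}]
If $\M(\K)=\M(\K')$, apply Theorem~\ref{main}. Otherwise we may assume that some pair $(m,n)$ lies in $\M(\K)$ but not in $\M(\K')$. Every closed surface is induced by a graph with all patch numbers equal to one. Inserting two-colored cycles of length two gives such graphs with $p_1=m$, $p_3=n$ and $p_2$ arbitrarily large. Infinitely many of these are realized by $\K$, and none by $\K'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spun}]
The spun knot has a bridge trisection with all patch numbers equal to $r$~\cite[Section 5]{MZ1}. Spinning preserves the knot group and its meridians, and the group of a surface with $m$ minima is generated by $m$ meridians. Hence $\M(\K)=\{(m,n):m,n\geq r\}$. Now apply Theorem~\ref{main}, whose conditions are necessary for graphs of every size.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{general}]
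Let $\mathcal R$ be the set of 1-skeleta of generalized bridge trisections of $(X,\K)$. It is nonempty by~\cite[Theorem 1.1]{MZ2}. As in Lemma~\ref{perturb}, elementary perturbation~\cite[Section 5]{MZ2} shows that $\mathcal R$ is closed under inverses of p-compressions. It is also closed under p-compressions. Indeed, suppose that an arc of $\tau_{jk}$ joins two distinct disks of $\D_i$. Transferring a neighborhood of this arc to $X_i$ is a meridional stabilization, which gives a new generalized bridge trisection~\cite[Lemma 4.7]{MZ2}. Its effect on the 1-skeleton is p-compression along the arc.

By~\cite[Theorem 1.1]{MTZ}, any two graphs with homeomorphic induced surfaces are realized by the same unknotted surface in $S^4$. Any two bridge trisections of that surface are related by elementary perturbations and their inverses~\cite{HKM}. The two graphs are therefore related by p-compressions and their inverses, so $\mathcal R$ contains every $\Gamma$ with $S(\Gamma)\cong\K$.
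\end{proof}

\section{The ribbon knots of fusion number one}\label{examp}

A \emph{ribbon 2-knot of fusion number one} is obtained by joining the two components of a trivial link of 2-spheres with one tube. These knots are known to have 4-bridge trisections; see~\cite{JMMZ}, and see~\cite{LM} for their characterization by weak reducibility. We prove Theorem~\ref{fusion} by keeping track of the maxima in Lemma~\ref{bigons}.

Let $\Lambda$ be the graph with a red-blue hexagon $x_1x_2\cdots x_6$, in which $x_1x_2$ is red, and with green edges $\alpha=x_1x_2$, $\beta=x_4x_5$ and $\varepsilon=x_3x_6$. It is the only graph with patch numbers $(2,1,2)$ that induces the sphere, because in any such graph one green edge is parallel to a red edge and another is parallel to a blue edge. Note that $\Omega=\Lambda(\varepsilon,1)$.

\begin{lemma}\label{five}
Exactly five graphs with patch numbers $(2,2,2)$ induce the sphere. They are the cube, with no cycle of length two; the graph $\Omega$, with three; and three \emph{mixed} graphs, with two. The mixed graphs are permuted transitively by cyclic recoloring, and they include $\Lambda(\alpha,1)$ and $\Lambda(\beta,1)$.
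\end{lemma}

\begin{proof}
Such a graph has eight vertices, and it is bipartite because the sphere is orientable~\cite[Lemma 2.1]{MTZ}. The two-step walks red-blue, blue-green and green-red define three permutations of the four vertices on one side. These have trivial product, act transitively, and determine the graph.

Each permutation has two orbits, so it is a 3-cycle or a double transposition. The 3-cycles correspond to cycles of length two in the graph. Projecting from $A_4$ to $\mathbb Z/3$ shows that the number of 3-cycles is $0$, $2$ or $3$. Once their positions are fixed, there are respectively $6$, $24$ and $24$ transitive triples with trivial product. The centralizer in $S_4$ of such a triple has order $4$, $1$ and $1$, so in each case the triples form a single conjugacy class. The graphs named in the statement are identified by counting their cycles of length two.
\end{proof}

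\begin{lemma}\label{two}
A ribbon 2-knot $\K$ of fusion number one realizes the mixed graphs and $\Lambda(\varepsilon,2)$.
\end{lemma}

\begin{proof}
Consider any closed diagram with two bands $u,u'$ whose top and bottom levels each have two components, and let $f$ be a string joining the two bands. A regular neighborhood of $u\cup f\cup u'$ is a copy of the ball $B_{12}$ in Lemma~\ref{bands}, for a single red-blue hexagon. The other three strings therefore form the green tangle of a weak bridge trisection with 1-skeleton $\Lambda$. The string $\alpha$ is the one that closes up by itself in the bottom level, and $\beta$ is the one that does so in the top level. To apply Lemma~\ref{bigons}, we collapse $u\cup f\cup u'$ to a vertex, place the resulting bouquet of three circles with its vertex highest, and count the other local maxima.

Let $O_0$ and $O_1$ be the equators of the two trivial spheres, placed as round vertical circles at the same height in $S^3$. With orientations fixed, $\K$ depends only on the homotopy class of the core $\gamma$ of the tube~\cite{HK,Bo}. A level sphere meets $O_0\cup O_1$ in four points, and the group of this punctured sphere surjects onto the link group. So we may take $\gamma$ to lie in $S^3$ and to descend monotonically from the top of $O_1$ to the bottom of $O_0$.

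The knot $\K$ has a closed diagram whose middle level is the band sum of $O_0$ and $O_1$ along $\gamma$. It has a past band $u$ and a parallel future band $u'$, each cutting across the summing band near its upper end. Place $u$ on the side nearer to $O_1$. There are two short strings $f,f'$ between the bands, a string $r_1$ running from $u$ around $O_1$, and a string $r_0$ running from $u'$ down $\gamma$, around $O_0$ and back up.

Collapse $u\cup f\cup u'$ and raise the vertex to the top. The petals $\alpha=r_1$ and $\varepsilon=f'$ have no other maxima, and $\beta=r_0$ has one. Thus $\K$ realizes $\Lambda(\beta,1)$, and hence every mixed graph.

Now return to the diagram and make a level move. Slide one foot of $u'$ along $f'$, past a foot of $u$, along $r_1$, and past the other foot of $u$, so that it lands in $f$. It divides $f$ into a string $f_1$ from $u$ to $u'$ and a string $f_2$ between the two feet of $u'$. Collapse $u\cup f_1$ to a vertex at the top. Then $r_1$ is the loop $O_1$, and the union of $f_2$ with the core of $u'$ is a parallel loop. One end of $r_0$ is at the vertex, and the other lies on this parallel loop, close to the vertex.

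Collapsing $u'$ as well amounts to sliding the latter end the long way around the parallel loop. This adds one maximum to $r_0$ and does not move the two loops. Now $\alpha=r_1$ and $\beta=f_2$ have no maxima, while $\varepsilon=r_0$ has two. Thus $\K$ realizes $\Lambda(\varepsilon,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fusion}]
A patch number equal to one forces the knot group to be cyclic, so the conditions are necessary.

Conversely, let $\Gamma$ satisfy them. If its patch numbers are $(2,2,2)$, then it is mixed, and Lemma~\ref{two} applies. Otherwise, by cyclic recoloring and Lemma~\ref{perturb}, we may assume that they are $(2,3,2)$. Then $\Gamma$ has ten vertices and three red-blue cycles, so one of these cycles is a bigon. Hence $\Gamma=\Gamma'(e,1)$, where $\Gamma'$ is one of the graphs of Lemma~\ref{five}. By Lemmas~\ref{perturb} and~\ref{two}, it suffices to show that $\Gamma$ either equals $\Lambda(\varepsilon,2)$ or has a mixed p-compression. This is clear if $\Gamma'$ is mixed.

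If $\Gamma'$ is the cube, compress the other green edge of the green-red square that contains $e$. The result has a bigon, and both of its green-red cycles have length four. It is therefore mixed.

Finally, suppose that $\Gamma'=\Omega=\Lambda(\varepsilon,1)$. If $e$ is one of the two halves of $\varepsilon$, then $\Gamma=\Lambda(\varepsilon,2)$. Otherwise $e$ is $\alpha$ or $\beta$, and removing the bigon on $\varepsilon$ leaves the mixed graph $\Lambda(e,1)$.
\end{proof}

\end{document}
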